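\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\title{Clusters and reservoirs: almost Hamilton cycles in $r$-regular $r$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meredith disproved a conjecture of Nash-Williams by constructing non-Hamiltonian $r$-regular $r$-connected graphs. Jackson and Parsons then showed that, for fixed $r$, a longest cycle in such a graph can cover a vanishing proportion of the vertices. We prove that this cannot happen once the degree is polylogarithmic: every $r$-regular $r$-connected graph on $n$ vertices with $r\geq \log^{400}n$ has a cycle of length $(1-o(1))n$. The statement is false with any exponent smaller than $1$ in place of $400$. In particular, Barnette's conjecture on the Hamiltonicity of simple $d$-polytopes holds asymptotically for polytopes with at most $2^{d^{1/400}}$ vertices.

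These graphs can have small separators, almost all of whose vertices must lie on any almost spanning cycle. The proof deals with all such separators at once, using a hierarchy of highly connected vertex sets, and then completes the cycle through randomly sampled subgraphs.
\end{abstract}

\section{Introduction}

Two of the simplest obstacles to a Hamilton cycle are a small cut and an imbalance in the degrees. High connectivity excludes the first and regularity excludes the second. Neither assumption suffices alone, and a long line of work asks how much they achieve together. The strongest combination is that of a graph which is both $r$-regular and $r$-connected. Such graphs arise naturally. Among them are the graphs of simple $r$-dimensional polytopes~\cite{balinski} and all connected $r$-regular edge-transitive graphs~\cite{watkins}.

Even this combination does not force a Hamilton cycle. In this paper we show that it does force an almost spanning cycle, unless the number of vertices is exponential in a power of the degree.

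\subsection{Long cycles in regular graphs}

Nash-Williams conjectured that every $4$-regular $4$-connected graph is Hamiltonian. Meredith~\cite{meredith} refuted this and gave non-Hamiltonian $r$-regular $r$-connected graphs on $20r-10$ vertices for every $r\geq3$. Jackson and Parsons~\cite{jackson-parsons} went further. For each $r\geq3$ they found $\sigma_r<1$ and arbitrarily large $r$-regular $r$-connected graphs with no cycle longer than $n^{\sigma_r}$. What remains is the approximate question: how large must $r$ be, in terms of $n$, to guarantee a cycle through all but $o(n)$ vertices?

Linear degree suffices, by a theorem of K\"uhn, Lo, Osthus and Staden~\cite{klos} on the circumference of dense regular graphs. For sparser graphs, Jackson and Wormald~\cite{jackson-wormald} showed that $3$-connectivity and maximum degree $r$ give a cycle of length $n^{\Omega(1/\log r)}$. Almost spanning cycles at polylogarithmic degree are known under other hypotheses. Letzter, Methuku and Sudakov~\cite{lms} obtained them in nearly regular sublinear expanders, and Christoph, Hunter and Sudakov~\cite{chs} obtained them in connected vertex-transitive graphs and in graphs of polylogarithmic toughness. We know of no earlier bound of order $n$ that covers all $r$-regular $r$-connected graphs of, say, degree $\sqrt n$. Our main result needs no assumption of symmetry, expansion or large toughness.

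\begin{theorem}\label{thm:main}
Let $G$ be an $r$-regular $r$-connected graph on $n$ vertices with $r\geq\log^{400}n$. Then $G$ contains a cycle of length $(1-o(1))n$. More precisely, some cycle misses only $O(r^{-1/100}\,n\log^3n)$ vertices.
\end{theorem}

A polylogarithmic lower bound on $r$ is necessary. This follows by iterating Meredith's construction, in the manner usual for shortness exponents (compare~\cite{jackson-parsons}), and keeping track of the parameters.

\begin{proposition}\label{prop:lower}
For every fixed $\gamma<1$ there are arbitrarily large $r$-regular $r$-connected graphs with $r\geq\log^{\gamma}n$ in which every cycle has length $o(n)$.
\end{proposition}

Together, these results answer the approximate question up to the exponent of the logarithm. Equivalently, the smallest $r$-regular $r$-connected graph in which every cycle misses a fixed proportion of the vertices has order $\exp(r^{\Theta(1)})$, at least when $3\mid r$.

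Barnette conjectured that every simple $4$-polytope has a Hamiltonian graph, and the same is asked in every dimension $d\geq4$; see~\cite{grunbaum}. We do not prove this conjecture, but Theorem~\ref{thm:main} and Balinski's theorem~\cite{balinski} give an asymptotic version in high dimension.

\begin{corollary}
As $d\to\infty$, the graph of every simple $d$-polytope with $n\leq2^{d^{1/400}}$ vertices contains a cycle of length $(1-o(1))n$.
\end{corollary}

\subsection{Clusters and reservoirs}

A standard way to build a long cycle is to cover most vertices by paths and to join these paths through small random sets, called reservoirs. The following example shows why this is not enough here. Take $r$ disjoint copies of $K_r$ and $r$ further vertices, and join these further vertices to each clique by a perfect matching. The graph is $r$-regular and $r$-connected. An almost spanning cycle has to visit almost all the cliques, so it has to use almost all of the $r$ further vertices. A sparse reservoir contains few of them. Moreover, copies of this configuration can overlap and can be nested to unbounded depth.

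We isolate these obstacles in a hierarchy of \emph{clusters}, which are highly connected sets with small boundary. Clusters that compete for the same neighbors are strung into long chains by nearly perfect matchings. The ends of the chains are then spread out, and we show that no small set separates many of them from one another. This property passes to a random reservoir, so the chains can be joined there.

We use three ingredients from work on random vertex sampling. The first is the theorem of Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn~\cite{cgghk} that connectivity survives sampling. The other two are taken from Christoph, Hunter and Sudakov~\cite{chs}: covering the graph by paths that run through random layers, and merging paths by applying Gallai's theorem in logarithmically many reservoirs. In~\cite{chs} the reservoirs have toughness bounded away from zero, which fails in the example above. Sections~\ref{sec:separators} and~\ref{sec:sampling} provide a replacement for this property.

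\section{Framework and notation}\label{sec:notation}

Graphs are simple, logarithms are to base $2$, and $n$ is assumed to be large. We omit rounding where it is immaterial. An edge \emph{leaves} a set if exactly one of its ends lies in the set. An \emph{$A$-path} is a path with two distinct ends in $A$ and no other vertex in $A$.

Besides Chernoff's inequality, we use the following three results. A different proof of the first appears in~\cite{chs}. The third is the integrality of the bipartite matching polytope.

\begin{theorem}[\cite{cgghk}]\label{thm:sampling}
There are constants $c,C>0$ with the following property. Let $H$ be a $k$-connected graph on at most $n$ vertices, and let $U$ contain each vertex independently with probability $p$, where $p^2k\geq C\log n$. Then $H[U]$ is $cp^2k$-connected with probability at least $1-e^{-cp^2k}$.
\end{theorem}

\begin{theorem}[Gallai~\cite{gallai}]\label{thm:gallai}
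Let $H$ be a graph, let $A\subseteq V(H)$ and let $k\geq1$. Then either $H$ has $k$ vertex-disjoint $A$-paths, or some set of at most $2k-2$ vertices meets all $A$-paths.
\end{theorem}

\begin{proposition}\label{prop:matching}
Let $x$ be a nonnegative edge weighting of a bipartite graph with total weight at most $1$ at every vertex. Then there is a random matching which contains each edge $e$ with probability $x_e$.
\end{proposition}

Until the end of Section~\ref{sec:cycle}, the graph $G=(V,E)$ is as in Theorem~\ref{thm:main}. By Dirac's theorem we may assume that $n>2r$. Set
\[
t=r^{1/100},\qquad p=t^{-1},\qquad L=t^6,\qquad \delta=t^{-8},\qquad \kappa=r^{0.7},\qquad z=r^{0.8}\log n.
\]
Note that $t\geq\log^4n$, so that $z\leq r^{0.803}$. In particular, $z=o(\delta r)$ and $z=o(p^2r)$.

\begin{definition}
A set $X\subseteq V$ is a \emph{$j$-cluster} if $|X|\geq r/2$, the graph $G[X]$ is $\kappa$-connected, and there is a set $Z_X\subseteq V$ with $|Z_X|\leq jr^{0.8}$ such that at most $t^6r$ edges of $G-Z_X$ leave $X$.
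\end{definition}

We build a rooted tree of sets. Its root is the $0$-cluster $V$, which has depth $0$. Given a set $X$ of depth $j$, consider all families of pairwise disjoint $(j+1)$-clusters that are contained in $X$ and have size at most $|X|/2$. Choose such a family, possibly empty, for which the sum of the squares of the sizes is largest. Its members are the \emph{children} of $X$ and have depth $j+1$.

From now on, a \emph{cluster} means a set in this tree, and we fix a set $Z_X$ for each cluster $X$. Every depth is at most $\log n-2$, so $|Z_X|\leq z$. Clusters of equal depth are disjoint, so there are at most $2n\log n/r$ clusters.

The \emph{bag} $X^\circ$ of $X$ consists of the vertices of $X$ that lie in no child of $X$. The bags partition $V$. A \emph{piece} of $X$ is either a child of $X$ or a single vertex of $X^\circ$. If $X$ has depth $j$, then the choice of its children implies that
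\begin{equation}\label{eq:max}
\text{no union of two or more pieces of $X$ is a $(j+1)$-cluster of size at most $|X|/2$.}
\end{equation}

\begin{lemma}\label{lem:exits}
Every cluster $Y\neq V$ is left by $r$ edges whose ends outside $Y$ are distinct and which use each vertex of $Y$ at most twice.
\end{lemma}

\begin{proof}
Otherwise, the max-flow min-cut theorem gives sets $A\subseteq Y$ and $A'\subseteq V\setminus Y$ with $2|A|+|A'|<r$ which together meet every edge leaving $Y$. We have $|A|<r/2\leq|Y|$ and $|A'|<r<n/2\leq|V\setminus Y|$. Hence $A\cup A'$ is a set of fewer than $r$ vertices that disconnects $G$, a contradiction.
\end{proof}

We fix such a set of $r$ edges for each $Y\neq V$ and call them the \emph{exits} of $Y$. Every exit has an \emph{inner end}, which lies in $Y$, and an \emph{outer end}.

\section{Separators in clusters}\label{sec:separators}

The next lemma says that there is essentially only one cheap way to separate many vertices of a cluster from one another. For at least half of them, the separator has to surround the piece containing the vertex.

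\begin{lemma}\label{lem:separators}
Let $X$ be a cluster, let $m\geq r^{0.6}$, and let $S\subseteq X$ satisfy $|S|\leq t^5m$. Let $a_1,\ldots,a_m$ lie in distinct components of $G[X]-S-Z_X$. Suppose that each child of $X$ contains at most two of these vertices, and that those in $X^\circ$ belong to none of the sets $Z_Y$. Then at least $m/2$ indices $i$ satisfy one of the following.
\begin{enumerate}[label=(\alph*)]
\item $a_i\in X^\circ$, and $a_i$ has at most $2z$ neighbors in $X\setminus S$.
\item $a_i$ lies in a child $Y$ of $X$, and at most $3z$ exits of $Y$ have their outer end in $X\setminus S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j$ be the depth of $X$ and put $S'=S\cup(Z_X\cap X)$. Then $|S'|\leq t^5m+z\leq r^{0.21}m$. Call a child of $X$ \emph{split} if it has at least $\kappa$ vertices in $S'$. There are at most $r^{-0.49}m$ split children. Every other child meets exactly one component of $G[X]-S'$, since it is $\kappa$-connected.

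For a split child $Y$, let $D_Y$ consist of $Z_Y$ together with the ends in $Y$ of all edges of $G-Z_Y$ that leave $Y$. Then $D_Y$ meets every edge leaving $Y$, and $|D_Y|\leq2t^6r$. The union $D$ of these sets therefore has size at most $2r^{0.57}m$. Note that $a_i\notin D$ whenever $a_i\in X^\circ$.

Let $C_i$ be the component of $G[X]-S'$ containing $a_i$. Let $C_i^*$ be the union of all pieces that meet $C_i$, other than split children. The sets $C_i^*$ are pairwise disjoint, and $C_i^*\setminus C_i\subseteq S'$. Let $e_i$ be the number of edges of $G-Z_X$ leaving $C_i$. Each such edge ends in $S$ or leaves $X$, so
\[
\sum_i e_i\leq r|S|+t^6r\leq2t^5rm.
\]
Call $i$ \emph{good} if $a_i$ is not in a split child and
\[
|C_i^*|\leq|X|/2,\qquad e_i\leq10t^5r,\qquad |C_i\cap D|+|C_i^*\setminus C_i|\leq r^{0.6}.
\]
These four conditions fail for at most $o(m)$, $1$, $m/5$ and $o(m)$ indices, respectively. So at least $m/2$ indices are good. We fix a good index, drop it from the notation, and prove that (a) or (b) holds.

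Put $Z_0=Z_X\cup(C\cap D)\cup(C^*\setminus C)$. Call an edge \emph{outgoing} if it leaves $C^*$ and avoids $Z_0$. Let $uv$ be outgoing, with $u\in C^*$. Then $u\in C$. If $v$ were also in $C$, then $v$ would lie in a split child not containing $u$, and $uv$ would meet $C\cap D$. Hence every outgoing edge leaves $C$, and there are at most $10t^5r$ outgoing edges.

\begin{claim}\label{clm:partition}
There are a set $Z\supseteq Z_0$ with $|Z|\leq(j+1)r^{0.8}\leq z$ and a family $\mathcal W$ of at most $20t^5$ nonempty unions of pieces such that
\begin{enumerate}[label=(\roman*)]
\item $\mathcal W$ partitions $C^*\setminus(Z\cap X^\circ)$;
\item every edge between distinct members of $\mathcal W$ meets $Z$;
\item for $W\in\mathcal W$, no set of fewer than $\kappa$ vertices disconnects $G[W]$.
\end{enumerate}
\end{claim}

\begin{proof}
Start with $Z=Z_0$ and the single set $C^*\setminus(Z_0\cap X^\circ)$. This set is nonempty, as it contains the piece of $a$.

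Suppose that $W\in\mathcal W$, that $Q\subseteq W$ has fewer than $\kappa$ vertices, and that $W\setminus Q$ is partitioned into nonempty sets $W_1,W_2$ with no edge between them. For each child $Y\subseteq W$, the set $Y\setminus Q$ is nonempty and connected, so it lies in one of $W_1,W_2$. Add $Y\cap Q$ to that set. Then replace $W$ by the two resulting sets and add $Q$ to $Z$. This step preserves (i) and (ii). It increases $|\mathcal W|$ by one and $|Z|$ by less than $\kappa$.

As long as $|\mathcal W|\leq20t^5+1$, we have
\[
|Z|\leq jr^{0.8}+r^{0.6}+20t^5\kappa\leq(j+1)r^{0.8}<r/2.
\]
Each $W\in\mathcal W$ contains a child or a vertex of $X^\circ\setminus Z$, so $W\setminus Z$ is nonempty. Since $G$ is $r$-connected and $|W|\leq n/2<n-r$, the set $W\setminus Z$ has at least $r$ neighbors outside itself. By (i) and (ii), each of these neighbors lies in $Z$ or is reached by an outgoing edge. Thus every member of $\mathcal W$ is incident with at least $r/2$ outgoing edges, and so $|\mathcal W|\leq20t^5$. The process therefore stops with the required bounds, and then (iii) holds.
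\end{proof}

Let $W\in\mathcal W$. Every edge of $G-Z$ leaving $W$ is outgoing. If $|W|\geq r/2$, then $W$ is a $(j+1)$-cluster of size at most $|X|/2$, and by~\eqref{eq:max} it is a child of $X$. If $|W|<r/2$, then $W\subseteq X^\circ\setminus Z$, and each of its vertices is incident with at least $r/2-z\geq r/4$ outgoing edges. The members of this second kind therefore contain at most $40t^5$ vertices in total.

Suppose first that $a$ lies in a child $Y$. Then $Y\in\mathcal W$. Let $us$ be an exit of $Y$ with inner end $u$ and outer end $s\in X\setminus S$, and suppose that it avoids $Z$. Then $u\in C$ and $s\notin S'$, so $s\in C$. On the other hand, $us$ is outgoing and hence leaves $C$, a contradiction. So every such exit meets $Z$. By Lemma~\ref{lem:exits}, at most $3z$ exits of $Y$ do so, which proves (b).

Suppose now that $a\in X^\circ$. Every neighbor of $a$ in $X\setminus(S\cup Z)$ lies in $C$. Such a neighbor is not in a split child, because $a\notin D$ and $C\cap D\subseteq Z$. It therefore lies in a member of $\mathcal W$. Let $W\in\mathcal W$ be a child. If $a\notin Z$, then $a$ has no neighbor in $W\setminus Z$, by (ii). If $a\in Z$, then $a$ has fewer than $\kappa$ neighbors in $W$, since otherwise $W\cup\{a\}$ would be a $(j+1)$-cluster contradicting~\eqref{eq:max}. In total, $a$ has at most $z+40t^5+20t^5\kappa\leq2z$ neighbors in $X\setminus S$, which proves (a).
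\end{proof}

\section{Subsampling clusters}\label{sec:sampling}

We next show that a separator in a random part of a cluster can be enlarged, by a bounded power of $t$, to a separator in the whole cluster. The random set is exposed in two rounds. After the first round a separator leaves few components, so we can afford a union bound over all ways of grouping them. Assigning each remaining vertex to a group according to its neighbors in an exposed sample is a device also used by Belgi and Nutov~\cite{belgi-nutov}.

\begin{definition}\label{def:reservoir}
A set $U\subseteq V$ is a \emph{reservoir} if the following hold for every cluster $X$.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The graph $G[X\cap U]$ is $r^{0.6}$-connected, and every vertex of $X$ has at least $r^{0.6}$ neighbors in $X\cap U$.
\item\label{R2} Let $A\subseteq X\setminus(U\cup Z_X)$ have size $m\geq r^{0.6}$, and let $Q\subseteq X\setminus A$ have size at most $m$. Suppose that the vertices of $A$ lie in distinct components of $G[A\cup((X\cap U)\setminus Q)]$. Then there is $S\subseteq X\setminus A$ with $|S|\leq t^5m$ such that they lie in distinct components of $G[X]-S-Z_X$.
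\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:reservoir}
If $U$ contains each vertex independently with probability $2p$, then $U$ is a reservoir with probability at least $1-1/n$.
\end{lemma}

\begin{proof}
Split $U$ into $U_0$ and $U_1$ by independent fair coins, and expose $U_0$. Note that $p^2\kappa=r^{0.68}$. By Theorem~\ref{thm:sampling} and Chernoff's inequality, the following hold with probability $1-o(1/n)$.
\begin{itemize}
\item The graph $G[U_0]$ is $cp^2r$-connected, and every vertex has at least $pr/2$ neighbors in $U_0$.
\item Property~\ref{R1} holds for every cluster with $U_0$ in place of $U$.
\end{itemize}
Fix such an outcome. Adding a vertex with $k$ neighbors to a $k$-connected graph keeps it $k$-connected, so \ref{R1} holds for $U$. Each vertex outside $U_0$ now belongs to $U_1$ independently with probability at least $p$.

Fix a cluster $X$, a set $A\subseteq X\setminus(U_0\cup Z_X)$ of size $m\geq r^{0.6}$, and a set $Q\subseteq X\setminus A$ of size at most $m$. Put $I=(X\cap U_0)\setminus(Q\cup Z_X)$. Let $E_0$ be the set of edges of $G-Z_X$ that meet $Q$ or leave $X$. Then $|E_0|\leq rm+t^6r\leq2rm$.

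If $G[I]$ is disconnected, then each of its components has at least $cp^2r$ neighbors in $U_0\setminus I$. Each component is therefore incident with at least $cp^2r-z\geq cp^2r/2$ edges of $E_0$. It follows that $G[I]$, and hence also $G[I\cup A]$, has $O(t^2m)$ components. Similarly, a vertex of $X\setminus(Q\cup Z_X)$ with no neighbor in $I$ is incident with at least $pr/2-z\geq pr/4$ edges of $E_0$. There are at most $8tm$ such vertices.

Consider a coloring $\varphi:I\cup A\to[n]$ that is constant on each component of $G[I\cup A]$. There are $n^{O(t^2m)}$ of these. Call a vertex of $X\setminus(I\cup A\cup Q\cup Z_X)$ \emph{new} if it has a neighbor in $I$. Extend $\varphi$ by giving each new vertex the color of its first neighbor in $I$, in some fixed order. No new vertex lies in $U_0$.

For an edge $e$ whose ends have different colors, let $e^*$ be the set of its new ends. This set is nonempty. Choose a maximal family $\mathcal M$ of pairwise disjoint sets of the form $e^*$. If $|\mathcal M|\geq t^5m/4$, then the probability that no member of $\mathcal M$ is contained in $U_1$ is at most
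\[
(1-p^2)^{t^5m/4}\leq e^{-t^3m/4}.
\]
For each $m$ there are $n^{O(t^2m)}$ choices of $(X,A,Q,\varphi)$, and $t\geq\log^4n$. So with probability $1-o(1/n)$, every choice with $|\mathcal M|\geq t^5m/4$ has a member of $\mathcal M$ contained in $U_1$. Assume that this happens.

Now let $X,A,Q$ be as in~\ref{R2}, and let $H=G[A\cup((X\cap U)\setminus Q)]$. Color $I\cup A$ according to the components of $H$, so that the vertices of $A$ receive distinct colors. If some $e^*$ were contained in $U_1$, then $H$ would contain a path between two differently colored vertices of $I\cup A$. This is impossible, so $|\mathcal M|<t^5m/4$.

Let $S$ consist of $Q$, the vertices in members of $\mathcal M$, and the uncolored vertices of $X\setminus(Q\cup Z_X)$. Then $S\cap A=\varnothing$ and $|S|\leq m+t^5m/2+8tm\leq t^5m$. In $G[X]-S-Z_X$ every vertex is colored, and by the maximality of $\mathcal M$ no edge joins different colors. This proves~\ref{R2}.
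\end{proof}

\section{Almost spanning cycles}\label{sec:cycle}

We first decide which clusters have to be strung together. We then choose the chains of clusters together with paths covering the bags, and finally join everything from the bottom of the tree upwards.

\subsection{Light and heavy clusters}

Fix a cluster $X$. Call a child of $X$ \emph{exceptional} if more than $\delta r$ of its exits leave $X$ and avoid $Z_X$. There are at most $t^6/\delta=t^{14}$ exceptional children. An exit of a child of $X$ is \emph{useful} if both of its ends lie in $X\setminus Z_X$. A child that is not exceptional has at least $r-\delta r-3z\geq(1-2\delta)r$ useful exits.

Let $\mathcal H$ initially be the set of children that are not exceptional. The \emph{load} of a vertex $s$ is the number of current members of $\mathcal H$ having a useful exit with outer end $s$. Suppose that some $Y\in\mathcal H$ has at least $\delta r$ useful exits whose outer ends have load less than $\sqrt r$. Then we let $N_Y$ be the set of these outer ends, call $Y$ \emph{light}, and remove it from $\mathcal H$. We repeat this for as long as possible. Considering the first time at which a given vertex enters a set $N_Y$, we see that
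\begin{equation}\label{eq:light}
\text{every vertex lies in $N_Y$ for fewer than $\sqrt r$ light children $Y$ of $X$.}
\end{equation}

The children remaining in $\mathcal H$ are \emph{heavy}. For a heavy child $Y$, let $N_Y$ be the set of those outer ends of its useful exits whose final load is at least $\sqrt r$. Then $(1-3\delta)r\leq|N_Y|\leq r$. Write $\ell_X(s)$ for the number of heavy children $Y$ of $X$ with $s\in N_Y$. This number is either zero or at least $\sqrt r$.

An edge $us$ with $u\in Y$ and $s\in X\setminus Y$, where $Y$ is a child of $X$, determines both $X$ and $Y$. Indeed, $X$ is the smallest cluster containing $u$ and $s$. Since $G$ is $r$-regular, it follows that
\begin{equation}\label{eq:load}
\sum_X\ell_X(s)\leq r\qquad\text{for every }s\in V.
\end{equation}
So each heavy cluster has almost $r$ vertices available to it, while each vertex is wanted by at most $r$ heavy clusters over all depths together. This is the point at which the connectivity has to match the degree.

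\subsection{Chains and paths through random layers}

Let $R=\lceil4\log n\rceil+1$. For every depth $j$ we choose sets $K_j^+$, $K_j^-$ and $U_{j,1},\ldots,U_{j,R}$, all of them pairwise disjoint over all $j$. Independently of the other vertices, each vertex is put in any given $K_j^\pm$ with probability $p$ and in any given $U_{j,i}$ with probability $2p$. With the remaining probability
\[
\rho=1-O(p\log^2n)
\]
it is put in none of these sets and is called \emph{ordinary}. We then make the following choices, all independently.
\begin{itemize}
\item Every ordinary vertex receives a uniformly random \emph{layer} in $[L]$.
\item Every ordinary vertex $s$ receives at most one \emph{owner}, which is the cluster $X$ with probability $\ell_X(s)/r$. This is possible by~\eqref{eq:load}.
\item Every heavy cluster is \emph{active} with probability $\rho$. If it is active, it receives a uniformly random layer in $[L]$.
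\end{itemize}

For $1\leq i<L$ we define weighted bipartite graphs of two kinds. The graph $\Gamma_i$ consists of the edges of $G$ between the ordinary vertices of layers $i$ and $i+1$, each with weight $L/(\rho r)$.

Next, let $X$ be a cluster of depth $j$. One side of the graph $\Gamma_{X,i}^+$ consists of the active heavy children of $X$ in layer $i$. The other side consists of the vertices in layer $i$ that are owned by $X$. We join $Y$ to $s$ if $s\in N_Y$ and the exit of $Y$ with outer end $s$ has its inner end in $K_{j+1}^+$. This edge has weight $L/(\rho p\,\ell_X(s))$. The graph $\Gamma_{X,i}^-$ is defined in the same way, with the same vertices $s$, but with the children in layer $i+1$ and with $K_{j+1}^-$ in place of $K_{j+1}^+$.

\begin{lemma}\label{lem:labels}
With positive probability, all of the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Every $U_{j,i}$ is a reservoir.
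\item\label{P2} In each of the graphs $\Gamma_i$ and $\Gamma_{X,i}^\pm$, the total weight at every vertex lies in $[1-4\delta,1+\delta]$.
\item\label{P3} Every vertex $s$ has at most $3r/L$ ordinary neighbors in layers $1$ and $L$. For every cluster $X$, it lies in $N_Y$ for at most $3r/L$ active heavy children $Y$ of $X$ in layers $1$ and $L$.
\item\label{P4} If $X$ has depth $j$ and $Y$ is a child of $X$, then $Y\setminus Z_X$ meets both $K_{j+1}^+$ and $K_{j+1}^-$.
\item\label{P5} At most $nz/r$ vertices have an owner, and $O(pn\log^3n)$ vertices are not ordinary or lie in an inactive heavy cluster.
\end{enumerate}
\end{lemma}

\begin{proof}
Property~\ref{P1} holds with probability $1-o(1)$ by Lemma~\ref{lem:reservoir}. So do \ref{P3} and \ref{P4}, by Chernoff's inequality and a union bound.

For~\ref{P2}, condition first on a child $Y$ being a vertex of $\Gamma_{X,i}^\pm$. Each $s\in N_Y$ is joined to $Y$ with probability $\rho p\,\ell_X(s)/(rL)$. The expected weight at $Y$ is therefore $|N_Y|/r\in[1-3\delta,1]$. If we group the exits of $Y$ by their inner ends, this weight becomes a sum of independent random variables. Each of them is at most $2L/(\rho p\sqrt r)\leq4t^7/\sqrt r$.

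Condition instead on $s$ being a vertex of $\Gamma_{X,i}^\pm$. Each of the $\ell_X(s)$ heavy children $Y$ with $s\in N_Y$ is joined to $s$ with probability $\rho p/L$. These events are independent, since the children are disjoint and do not contain $s$. So the weight at $s$ has expectation $1$, and its summands obey the same bound. The same is true of the weight at a vertex of $\Gamma_i$.

In all three cases, the weight differs from its expectation by more than $\delta$ with probability at most
\[
2\exp\bigl(-\Omega(\delta^2\sqrt r/t^7)\bigr)=2\exp\bigl(-\Omega(r^{0.27})\bigr).
\]
A union bound shows that~\ref{P2} holds with probability $1-o(1)$.

Finally, the expected number of vertices with an owner is at most $\sum_{X,s}\ell_X(s)/r$. This is at most the number of clusters, which is $o(nz/r)$. Every vertex lies in at most $\log n-2$ clusters other than $V$. So the expected number of vertices that are not ordinary or lie in an inactive heavy cluster is at most $(1-\rho)n\log n$. By Markov's inequality, \ref{P5} holds with probability at least $1/2$.
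\end{proof}

Fix an outcome satisfying \ref{P1}--\ref{P5}. Divide all weights by $1+\delta$ and apply Proposition~\ref{prop:matching} independently in each bipartite graph. We obtain matchings $M_i\subseteq\Gamma_i$ and $M_{X,i}^\pm\subseteq\Gamma_{X,i}^\pm$. Each matching covers any given vertex of its graph with probability at least $1-5\delta$.

A \emph{chain} of $X$ is a sequence $Y_1,s_1,Y_2,\ldots,s_{L-1},Y_L$ such that $Y_is_i\in M_{X,i}^+$ and $Y_{i+1}s_i\in M_{X,i}^-$ for all $i<L$. We define \emph{live} clusters from the root downwards. The root is live. A child of a live cluster $X$ is live if it is exceptional, is light, or lies on a chain of $X$.

A \emph{thread} is a path $v_1\ldots v_L$ in $G$ with $v_i$ in layer $i$ and $v_iv_{i+1}\in M_i$ for all $i<L$. Call an edge of $G$ \emph{bad} if its ends lie in different bags. Call a vertex \emph{bad} if it has an owner, lies in some $Z_Y$, or is incident with at least $r/2$ bad edges. A thread is \emph{clean} if it has no bad vertex and no bad edge. Every clean thread lies in a single bag.

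\begin{lemma}\label{lem:cover}
The matchings can be chosen so that all but $O(pn\log^3n)$ vertices lie on clean threads in the bags of live clusters.
\end{lemma}

\begin{proof}
Start from an ordinary vertex and follow the matchings $M_i$ in both directions, exposing one matching at a time. Each step fails with conditional probability at most $5\delta$. So the vertex lies on a thread with probability at least $1-5\delta L$. In the same way, an active heavy cluster lies on a chain with probability at least $1-10\delta L$. By~\ref{P5}, the expected number of vertices that are on no thread, or are in the bag of a cluster that is not live, is
\[
O(pn\log^3n+\delta Ln\log n)=O(pn\log^3n).
\]

Every bad edge leaves some cluster, and each cluster is left by at most $t^6r+zr\leq2zr$ edges. There are thus at most $4nz\log n$ bad edges. Together with~\ref{P5}, this shows that there are $O(nz\log n/r)$ bad vertices. Each edge of $G$ belongs to $\bigcup_iM_i$ with probability at most $2L/r$. The threads are vertex-disjoint, so the expected number of vertices on threads that are not clean is
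\[
O(L^2nz\log n/r)=O(r^{-0.08}n\log^2n)=O(pn).
\]
Some outcome is at least as good as the expectation.
\end{proof}

\subsection{Joining the paths}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix matchings as in Lemma~\ref{lem:cover}. It suffices to find a cycle containing every clean thread that lies in the bag of a live cluster.

Let $X$ be a live cluster of depth $j$. We give each live child $Y$ of $X$ two \emph{ports} $x_Y^\pm\in(Y\cap K_{j+1}^\pm)\setminus Z_X$. Suppose that $Y=Y_i$ lies on a chain. If $i<L$, then $x_Y^+$ is the inner end of the exit of $Y$ to $s_i$. If $i>1$, then $x_Y^-$ is the inner end of the exit of $Y$ to $s_{i-1}$. All ports not determined in this way are chosen arbitrarily, using~\ref{P4}.

We process the live clusters in order of decreasing depth. For a live cluster $X\neq V$ of depth $j$, we construct a path $P_X$ in $G[X]$ from $x_X^-$ to $x_X^+$ with two properties.
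\begin{itemize}
\item It contains all clean threads in the bags of $X$ and of its live descendants.
\item Each of its other vertices is owned by $X$ or by a descendant of $X$, or lies in a set $K_{j'}^\pm$ or $U_{j',i}$ with $j'\geq j$.
\end{itemize}
For $X=V$ we construct a cycle with the same two properties.

Suppose that $P_Y$ has been constructed for every live child $Y$ of $X$. Let $F$ be the union of these paths, the clean threads in $X^\circ$, and the paths $x_{Y_i}^+\,s_i\,x_{Y_{i+1}}^-$ along all chains of $X$. The vertices $s_i$ are distinct and are owned by $X$, so they lie on no clean thread and on no $P_Y$. Hence $F$ is a union of vertex-disjoint paths in $G[X]$, each with at least two vertices. It avoids $K_j^\pm$ and all the sets $U_{j,i}$.

Let $T$ be the set of ends of the paths of $F$. It avoids $Z_X$ and has at most two vertices in each child of $X$. Its vertices in $X^\circ$ are ends of clean threads, so they lie in no $Z_Y$. Let $T'$ be obtained from $T$ by removing the at most $2t^{14}$ vertices in exceptional children. For $a\in T'$ we define a set $N_a\subseteq X$ as follows.
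\begin{itemize}
\item If $a\in X^\circ$, let $N_a=N_G(a)\cap X$. Here $a$ lies in layer $1$ or $L$, and $|N_a|\geq r/2$.
\item If $a$ lies in a heavy child $Y$, let $N_a=N_Y$. Here $Y$ lies in layer $1$ or $L$ and contains no other vertex of $T$, and $|N_a|\geq r/2$.
\item If $a$ lies in a light child $Y$, let $N_a=N_Y$. Here $|N_a|\geq\delta r$.
\end{itemize}
By~\ref{P3} and~\eqref{eq:light}, every vertex $s$ satisfies
\begin{equation}\label{eq:spread}
\sum_{a\in T':\,s\in N_a}\frac1{|N_a|}\leq\frac{6r}{L}\cdot\frac2r+\frac{2\sqrt r}{\delta r}\leq\frac{13}{L}.
\end{equation}

\begin{claim}\label{clm:paths}
Let $A\subseteq T$ with $|A|\geq2$, and let $U=U_{j,i}$ for some $i$. Then $G[A\cup(X\cap U)]$ contains at least $|A|/5$ vertex-disjoint $A$-paths.
\end{claim}

\begin{proof}
Suppose not. By Theorem~\ref{thm:gallai}, some set $Q$ with $|Q|<2|A|/5$ meets all $A$-paths of this graph. Put $A'=A\setminus Q$ and $m=|A'|$. Then $m\geq2$ and $m>|Q|$. The vertices of $A'$ lie in distinct components of $G[A'\cup((X\cap U)\setminus Q)]$. By~\ref{R1}, this forces $|Q|\geq r^{0.6}$, and hence $m\geq r^{0.6}$.

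Property~\ref{R2} now gives a set $S$ with $|S|\leq t^5m$ such that the vertices of $A'$ lie in distinct components of $G[X]-S-Z_X$. By Lemma~\ref{lem:separators}, at least $m/2-2t^{14}\geq m/3$ vertices $a\in A'\cap T'$ satisfy $|N_a\setminus S|\leq3z\leq|N_a|/2$. Summing~\eqref{eq:spread} over $s\in S$, we obtain
\[
\frac m6\leq\sum_{a\in T'}\frac{|N_a\cap S|}{|N_a|}\leq\frac{13|S|}{L}\leq\frac{13m}{t},
\]
a contradiction.
\end{proof}

We merge the paths of $F$ in rounds $i=1,\ldots,R-1$. If at least two paths remain in round $i$, let $A$ contain one end of each, and add the $A$-paths given by Claim~\ref{clm:paths}. Their interiors lie in $X\cap U_{j,i}$, which has not been used so far. Each of them joins two distinct current paths, and each current path is joined at most once. So we again have vertex-disjoint paths with ends in $T$, and their number has dropped by at least a fifth. Since $(4/5)^{R-1}n<1$, at most one path remains at the end.

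It remains to use $U=U_{j,R}$. By~\ref{R1}, adding any vertices of $X$ to $G[X\cap U]$ gives a $2$-connected graph. If $X\neq V$ and $F$ is empty, let $P_X$ be a path from $x_X^-$ to $x_X^+$ through $X\cap U$. If $X\neq V$ and $F$ is nonempty, let $a,b$ be the ends of the remaining path. Menger's theorem gives two disjoint paths from $\{x_X^-,x_X^+\}$ to $\{a,b\}$ with interiors in $X\cap U$, and adding them yields $P_X$. In both cases $P_X$ has the required properties.

If $X=V$, then $F$ is nonempty by Lemma~\ref{lem:cover}, and we join the two ends of the remaining path through $U$. The resulting cycle misses $O(pn\log^3n)=O(r^{-1/100}n\log^3n)=o(n)$ vertices.
\end{proof}

\section{Graphs without almost spanning cycles}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $r\geq6$ be divisible by $3$. Take the Petersen graph and replace each edge by $r/3$ parallel edges. Then replace each vertex by a copy of $K_{r,r-1}$, attaching its $r$ edges to distinct vertices of the larger side. The resulting graph $H$ is $r$-regular and $r$-connected~\cite{meredith}. Call the vertices of the smaller sides \emph{inner}. Fix an inner vertex $o$, and let $q=10r-11$ be the number of other inner vertices.

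Consider a closed walk in $H$ that repeats no edge and visits each non-inner vertex at most once. If it stays in one copy of $K_{r,r-1}$, it makes at most $r$ visits to inner vertices. Otherwise, in a copy that it enters $h\geq1$ times, it makes at most $r-h$ such visits. It cannot enter all ten copies exactly once, as the Petersen graph is not Hamiltonian. In either case it makes at most $q$ visits to inner vertices.

Let $G_1=H$. Obtain $G_{i+1}$ from $H$ by replacing each inner vertex other than $o$ by a copy of $G_i-o$, attaching its $r$ edges to the $r$ former neighbors of $o$ in that copy. Each replacement preserves $r$-regularity. It also preserves $r$-connectivity. Indeed, both sides of the new matching have at least $r$ vertices, and any two vertices on opposite sides are joined by $r$ internally disjoint paths, by Menger's theorem applied on each side. The graph $G_i$ has $\Theta(q^i)$ vertices, with absolute implicit constants.

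Let $c_i$ be the length of a longest cycle in $G_i$, and let $d_i+1$ be the length of a longest cycle through $o$. A cycle of $G_{i+1}$ that is not contained in one copy of $G_i-o$ gives a closed walk in $H$ as above. Each of its visits to a copy uses at most $d_i$ vertices. Therefore
\[
d_{i+1}\leq10r+(q-1)d_i\qquad\text{and}\qquad c_{i+1}\leq\max\{c_i,\,10r+qd_i\}.
\]
It follows that $c_i=O((q-1)^i)$, so every cycle covers an $O(e^{-i/q})$ proportion of the vertices of $G_i$. Take $i=\lceil r\log r\rceil$ and let $r\to\infty$. This proportion tends to zero, while $\log|V(G_i)|=O(r\log^2r)$.
\end{proof}

\section{Concluding remarks}

We have not tried to optimize the exponent $400$. The construction above gives graphs with no cycle of linear length when $r=o(\log n/\log\log n)$. It would be interesting to know whether $r=\omega(\log n)$ already forces an almost spanning cycle. Our argument says nothing when $r$ is fixed and $n$ tends to infinity. In that range it is natural to ask whether the shortness exponent of $r$-regular $r$-connected graphs tends to $1$ as $r$ grows.

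\end{document}
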